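\documentclass{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\A{{\cal A}}
\def\H{{\cal H}}
\def\Ha{{\cal H}^{\alpha}}
\def\Ht{\widetilde{\cal H}^{\alpha}}
\def\Id{\mathrm{Id}}
\def\ser{\langle\!\langle x,y\rangle\!\rangle}

\numberwithin{equation}{section}
\newtheorem{ela}[equation]{}
\newenvironment{ale}{\begin{ela}\em}{\end{ela}}
\newenvironment{proof}{\noindent{\em Proof.\/}}{\hfill$\square$\par\vspace{.2cm}}

\begin{document}

\title{The QED Hopf algebras on trees from a single substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the charge algebra of Brouder and Frabetti, in its
commutative and non-commutative versions, is a Hopf algebra, and that it coacts
on the algebras of the QED propagators. Planar binary trees are written as Dyck
words in two letters $x,y$. All the coproducts and coactions of renormalization
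are then read off from the substitution $x\mapsto Gx$, $y\mapsto y$, where $G$
is the generating series of trees.
\end{abstract}

\section{Introduction}

Among the Hopf algebras built on trees, such as those of A.~Connes and
D.~Kreimer \cite{CK} and of J.-L.~Loday and M.~Ronco \cite{LR}, the ones found
by C.~Brouder and A.~Frabetti \cite{BF} have the peculiarity of being defined by
a pair of intertwined recursions. These recursions come from the renormalization
of quantum electrodynamics (QED) expanded over planar binary trees \cite{BF1},
and they define a coproduct $\Delta$ and an auxiliary map $\delta$. The main
theorem of \cite{BF} says that $\Delta$ makes the span of trees into a Hopf
algebra $\Ht$, with commutative quotient $\Ha$, and that $\delta$ is a coaction.
The QED Hopf algebra and the renormalization coactions for the electron and the
photon are built on this result.

The proof in \cite{BF} compares iterated coproducts by induction on trees. One
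induction is needed for $\delta$, one for $\Delta$, one for the compatibility
with the pruning coproducts, and one for the photon coaction. A lemma on twisted
coactions and the smash coproduct theorem of R.~Molnar \cite{Molnar} complete
the construction. The algebra $\Ht$ has also been studied from other points of
view. L.~Foissy \cite{Foissy} rewrote its coproduct in terms of cuts of planar
forests and proved that it is isomorphic to his Hopf algebra of planar rooted
trees, and R.~Holtkamp \cite{Holtkamp} compared it with the algebra of Loday and
Ronco. Frabetti \cite{Frabetti} identified the group of characters of $\Ha$ as a
subgroup of the group of series attached to the duplicial operad, an instance of
a general construction for operads, cf.~\cite{vdL}.

In this paper we replace each tree $t$ by its Dyck word $[t]$ and form the
series $G=\sum_t t\,[t]$. If $\rho$ denotes the substitution $x\mapsto Gx$,
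$y\mapsto y$, we show that
\[
\delta\,G=\rho\,G,\qquad \Delta(Gx)=\rho(Gx).
\]
The first identity holds because its two sides solve the same quadratic
equation, and the second comes with it. The coassociativity of $\Delta$ and that
of $\delta$ are then one and the same line, and the statements about the
propagators follow because $\rho$ preserves products. We need no cuts, no operad
and no theorem on smash coproducts. The inductions of \cite{BF} reduce to the
remark that the quadratic equation determines its solution word by word.

We have not seen this argument elsewhere, but its ingredients have precedents.
The closest is \cite{Frabetti}: for commuting coefficients, our substitution is
Frabetti's composition with a series $(1-W)^{-1}x$, written on words. Generating
series with non-commuting coefficients were used by Brouder, Frabetti and
C.~Krattenthaler \cite{BFK} for formal diffeomorphisms. F.~Chapoton and Frabetti
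\cite{CF} identify tree-expanded series by substituting in a fixed-point
equation, as we do. Substitutions of a similar form in several non-commuting
letters appear in \cite{EPTZ}, and realizations of the two grafting products by
shifted concatenations of words appear in \cite{NT}. Deducing coassociativity
from a coaction whose coefficients generate the algebra is a standard device for
quantum matrices \cite{Manin}.
\bigskip

Section 2 contains the one general lemma that we use, and Section 3 translates
trees into words. The main theorem is (\ref{main}), in Section 4. Its proof uses
only Section 2, the paragraphs (\ref{trees}) and (\ref{words}), and
Lemma~(\ref{key}). Section 5 derives the QED Hopf algebra and the coactions, and
Section 6 relates the substitution to the formulas of Dyson and Ward.
\bigskip

\noindent{\bf Notations.}
Algebras are associative and unital over $\C$, although any field would do. A
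(right) coaction is a linear map $f:M\to M\otimes\H$ such that
$(f\otimes\Id)f=(\Id\otimes\Delta)f$ and $(\Id\otimes\epsilon)f=\Id$. We use the
standard fact that a graded connected bialgebra has an antipode, obtained by
recursion on the degree.

\section{Substitution in non-commutative series}

\begin{ale}{\bf Series.}
For a vector space $M$, let $M\ser$ be the space of formal sums
$X=\sum_w X_w\,w$, where $w$ runs over the words in $x,y$ and $X_w\in M$. Linear
maps on $M$ act on series coefficient by coefficient. If $M$ is an algebra then
so is $M\ser$; the letters commute with the coefficients but not with each
other. For two series we put $X\otimes X'=\sum_{u,v}(X_u\otimes X'_v)\,uv$.
\end{ale}

\begin{ale}{\bf The substitution.}\label{subst}
Fix an algebra $\H$ and a series $G\in\H\ser$. For every vector space $M$ define
\[
\rho:M\ser\longrightarrow(M\otimes\H)\ser,\qquad
\rho\,X=\sum_w X_w\otimes w(Gx,y),
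\]
where $w(Gx,y)$ is obtained from $w$ by replacing each $x$ with $Gx$. Words
never get shorter, so each coefficient of $\rho X$ is a finite sum. Two
properties are immediate.
\begin{itemize}
\item[(i)] For every linear map $f:M\to N$, we have
$(f\otimes\Id)\,\rho=\rho\,f$.
\item[(ii)] If $M$ is an algebra, then $\rho$ is an algebra morphism.
\end{itemize}
Property (ii) does not require $M$ or $\H$ to be commutative, since the old and
the new coefficients lie in different tensor factors.
\end{ale}

\begin{ela}{\bf Lemma.}\label{transpose}
Let $\Delta:\H\to\H\otimes\H$ and $\epsilon:\H\to\C$ be algebra morphisms with
$\Delta(Gx)=\rho(Gx)$ and $\epsilon\,G=1$. Then
$(\Id\otimes\Delta)\rho=\rho\rho$ and $(\Id\otimes\epsilon)\rho=\Id$. Moreover,
if a linear map $f:M\to M\otimes\H$ satisfies $fX=\rho X$ for some series $X$,
then the two coaction axioms for $f$ hold on all the coefficients of $X$.
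\end{ela}

\begin{proof}
The algebra morphisms $\Delta$ and $\rho$ agree on $Gx$ and on $y$, hence on
every $w(Gx,y)$. This gives $(\Id\otimes\Delta)\rho=\rho\rho$. Likewise
$\epsilon(w(Gx,y))=w$ gives $(\Id\otimes\epsilon)\rho=\Id$. Therefore
$(\Id\otimes\epsilon)fX=X$ and, by (i),
\[
(f\otimes\Id)fX=(f\otimes\Id)\rho X=\rho fX=\rho\rho X
=(\Id\otimes\Delta)\rho X=(\Id\otimes\Delta)fX .
\]
\end{proof}

\section{Propagator series on trees}

\begin{ale}{\bf Trees.}\label{trees}
Let $Y$ be the set of planar binary trees, graded by the number $|t|$ of
internal vertices. We write $1$ for the tree with no internal vertex. Every
other tree is $t\vee s$ for a unique left branch $t$ and right branch $s$. The
products {\em over} and {\em under} \cite{Loday} are associative, have unit $1$,
and satisfy
\[
u/(t\vee s)=(u/t)\vee s,\qquad (t\vee s)\backslash u=t\vee(s\backslash u).
\]
Put $V(s)=1\vee s$. Since $t\vee s=t/V(s)$, the algebra $\Ht=(\C Y,/)$ is free
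on the trees $V(s)$. Let $\epsilon$ be its character which vanishes on all trees
$t\neq1$.
\end{ale}

\begin{ale}{\bf Dyck words.}\label{words}
Let $[1]$ be the empty word, and $[t\vee s]=[t]\,x\,[s]\,y$. If $x$ and $y$ are
read as opening and closing parentheses, the displayed $x$ is the one that
matches the last $y$. Hence the word $[t]$ determines $t$. Consider in $\Ht\ser$
the series
\[
G=\sum_{t\in Y}t\,[t],\qquad W=\sum_{s\in Y}V(s)\,[V(s)]=x\,V(G)\,y .
\]
The coefficients of $G$ span $\Ht$, and $\epsilon\,G=1$. The decomposition
$t\vee s=t/V(s)$ gives
\begin{equation}\label{G}
G=1+G\,x\,V(G)\,y,\qquad\mbox{that is,}\qquad G=(1-W)^{-1}.
\end{equation}
\end{ale}

\begin{ale}{\bf The propagator Hopf algebras.}\label{propagators}
Let $\H^\gamma$ and $\H^e$ be two copies of the free algebra on the trees
$t\neq1$, with the tree $1$ as unit and with the counit that vanishes on the
generators. Their pruning coproducts are the algebra morphisms given on trees by
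\[
\Delta^p_\gamma(u)=\sum_{t/s=u}t\otimes s,\qquad
\Delta^p_e(u)=\sum_{t\backslash s=u}t\otimes s .
\]
Since $/$ and $\backslash$ are associative and graded, these are graded
connected Hopf algebras.

Let $[t]^\circ$ be the word $[t]$ with its final run of $y$'s deleted. It still
determines $t$, because $[t]$ contains as many $y$'s as $x$'s. We have
$[t\vee s]^\circ=[t]\,x\,[s]^\circ$, and the rules of (\ref{trees}) give at once
\[
[t/s]=[t]\,[s],\qquad [t\backslash s]^\circ=[t]^\circ\,[s]^\circ .
\]
Thus the {\em propagator series} $P^\gamma=\sum_t t\,[t]\in\H^\gamma\ser$ and
$P^e=\sum_t t\,[t]^\circ\in\H^e\ser$ satisfy
\begin{equation}\label{grouplike}
\Delta^p_\gamma P^\gamma=P^\gamma\otimes P^\gamma,\qquad
\Delta^p_e P^e=P^e\otimes P^e .
\end{equation}
\end{ale}

\section{Charge Hopf algebra from the substitution}

\begin{ale}{\bf The charge coproduct and coaction.}\label{charge}
Following \cite[Section 4]{BF}, define two linear maps
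$\Delta,\delta:\Ht\to\Ht\otimes\Ht$ by $\Delta1=\delta1=1\otimes1$ and
\begin{align*}
\Delta V(s)&=1\otimes V(s)+\delta V(s), &
\Delta(t\vee s)&=\Delta t\cdot\Delta V(s),\\
\delta V(s)&=(V\otimes\Id)\,\delta s, &
\delta(t\vee s)&=\Delta t\cdot\delta V(s).
\end{align*}
Both maps preserve the degree, and $\Delta$ is an algebra morphism by
construction. The rules combine into
\begin{equation}\label{rec}
\delta(t\vee s)=\Delta t\cdot(V\otimes\Id)\,\delta s,\qquad
\Delta(t\vee s)=\delta(t\vee s)+\Delta t\cdot(1\otimes V(s)).
\end{equation}
Let $\pi:\Ht\to\Ha=\C[V(s),\,s\in Y]$ be the abelianization. From now on, $\rho$
is the substitution (\ref{subst}) associated with the series $G$ of
(\ref{words}).
\end{ale}

\begin{ela}{\bf Lemma.}\label{key}
We have $\delta\,G=\rho\,G$ and $\Delta(Gx)=\rho(Gx)$.
\end{ela}

\begin{proof}
Multiply (\ref{rec}) by $[t\vee s]=[t]\,x\,[s]\,y$ and sum over $t$ and $s$:
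\[
\delta G=1+\Delta G\cdot x\cdot(V\otimes\Id)(\delta G)\cdot y,\qquad
\Delta G=\delta G+\Delta G\cdot(1\otimes W).
\]
Since $(1-W)^{-1}=G$, the second equation says that
$\Delta G=\delta G\cdot(1\otimes G)$, or
$\Delta G\cdot x=\delta G\cdot\rho(x)$. By the first equation, $\delta G$ is
then a solution of
\[
X=1+X\cdot\rho(x)\cdot(V\otimes\Id)(X)\cdot y .
\]
Applying $\rho$ to (\ref{G}), and using (i) and (ii), we see that $\rho G$ is
also a solution. The solution is unique, because the coefficient of a word on
the right hand side involves only coefficients of shorter words in $X$. Hence
$\delta G=\rho G$, and $\Delta(Gx)=\rho(G)\,\rho(x)=\rho(Gx)$.
\end{proof}

\begin{ela}{\bf Theorem (Brouder--Frabetti).}\label{main}
With the coproduct $\Delta$ and the counit $\epsilon$, the algebra $\Ht$ is a
graded connected Hopf algebra, neither commutative nor cocommutative, and
$\delta$ is a right coaction. The quotient $\Ha$ is a graded connected
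commutative Hopf algebra, which coacts on $\C Y$ through
$(\Id\otimes\pi)\delta$.
\end{ela}

\begin{proof}
By (\ref{key}), Lemma (\ref{transpose}) applies to $(f,X)=(\Delta,Gx)$ and to
$(f,X)=(\delta,G)$. So $\Delta$ is coassociative with right counit $\epsilon$,
and $\delta$ is a coaction. Also
$(\epsilon\otimes\Id)\Delta(Gx)=\rho(\epsilon(Gx))=\rho(x)=Gx$, so $\epsilon$ is
a left counit. Thus $\Ht$ is a graded connected bialgebra, hence a Hopf algebra.
It is free on several generators, and for $a=V(1)$ we have
\[
\Delta V(a/a)=V(a/a)\otimes1+V(a)\otimes a+1\otimes V(a/a),
\]
so it is neither commutative nor cocommutative.

The algebra morphisms $(\pi\otimes\pi)\Delta$ and $\epsilon$ have commutative
targets, so they factor through $\pi$. They give the coproduct $\Delta^\alpha$
and the counit of $\Ha$, and all the axioms pass to the quotient.
\end{proof}

\begin{ale}{\bf Remark on the domain of $\delta$.}
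In \cite{BF} the map $\delta$ is first written with domain $\Ha$. This needs an
interpretation, because the recursion does not descend in the left factor: for
$a=V(1)$ and $b=V(a)$,
\[
\delta(a/b)=(a/b)\otimes1+b\otimes a,\qquad
\delta(b/a)=(b/a)\otimes1+a\otimes b .
\]
One may keep $\C Y$ as the domain, as we did. This is the map which \cite{BF}
applies to the propagators. One may instead keep the values $\delta V(s)$ and
extend them to an algebra morphism $\delta'$ on $\Ht$ or on $\Ha$. The theorem
covers this reading too. Indeed, the left factors of $\delta V(s)$ are
generators, so the coaction axioms for $\delta'$ hold on generators, and they
are identities between algebra morphisms.
\end{ale}

\section{QED Hopf algebra and coactions from the substitution}

\begin{ale}{\bf The coactions on the propagators.}
Let $\bar\rho=(\Id\otimes\pi)\rho$ be the substitution associated with
$\bar G=\pi G$. Applying $\pi\otimes\pi$ to (\ref{key}) gives
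$\Delta^\alpha(\bar Gx)=\bar\rho(\bar Gx)$, so Lemma (\ref{transpose}) applies
to $\Ha$ and $\bar\rho$.

For $\bullet\in\{\gamma,e\}$, let
$\delta^\bullet:\H^\bullet\to\H^\bullet\otimes\Ha$ be the algebra morphism equal
to $(\Id\otimes\pi)\delta$ on single trees. Then
\begin{equation}\label{dP}
\delta^\bullet P^\bullet=\bar\rho\,P^\bullet .
\end{equation}
For the photon this is (\ref{key}). For the electron, delete the final $y$'s of
every word in $\delta G=\rho G$. This operation is injective on the words that
occur, since they have as many $y$'s as $x$'s. It turns $[t]$ into $[t]^\circ$.
It also turns $[t](Gx,y)$ into $[t]^\circ(Gx,y)$, because for $t\neq1$ every
word of the latter series ends with $x$.

Below we write $P$ for $P^\bullet$, and numerical subscripts indicate the tensor
factors in which the coefficients of a series are placed. Two algebra morphisms
on $\H^\bullet$ coincide as soon as they agree on $P$.
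\end{ale}

\begin{ela}{\bf Lemma.}
The map $\delta^\bullet$ is a right coaction of $\Ha$, and
\[
(\Delta^p_\bullet\otimes\Id)\,\delta^\bullet
=m_{24}^3\,(\delta^\bullet\otimes\delta^\bullet)\,\Delta^p_\bullet,
\]
where $m_{24}^3(u\otimes a\otimes v\otimes b)=u\otimes v\otimes ab$.
\end{ela}

\begin{proof}
The first claim follows from (\ref{dP}) and (\ref{transpose}). In the second,
both sides are algebra morphisms, since $\Ha$ is commutative. By
(\ref{grouplike}) and (\ref{dP}), their values on $P$ are
$\bar\rho(P\otimes P)$ and $(\bar\rho P)_{13}(\bar\rho P)_{23}$, which are equal
by (ii).
\end{proof}

\begin{ale}{\bf The QED Hopf algebra.}
Let ${\cal K}=\Ha\otimes\H^\bullet$, with the tensor product of the counits, and
regard $\Ha$ and $\H^\bullet$ as subalgebras of ${\cal K}$. Define
\[
\kappa=(\delta^\bullet\otimes\Id)\Delta^p_\bullet:
\H^\bullet\longrightarrow\H^\bullet\otimes{\cal K},\qquad
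\Delta^\ltimes(a\otimes u)=\Delta^\alpha(a)\,\kappa(u)
\in{\cal K}\otimes{\cal K}.
\]
For $\bullet=e$, the algebra ${\cal K}$ is the QED Hopf algebra
$\H^{\rm qed}=\Ha\ltimes\H^e$ of \cite{BF}, and $\kappa$ is the electron
renormalization coaction $\Delta^e$. By (\ref{grouplike}) and (\ref{dP}),
\begin{equation}\label{kP}
\kappa\,P=\bar\rho P\otimes P .
\end{equation}
\end{ale}

\begin{ela}{\bf Theorem.}
With the coproduct $\Delta^\ltimes$, the algebra ${\cal K}$ is a graded
connected Hopf algebra, neither commutative nor cocommutative, and $\kappa$ is a
right coaction.
\end{ela}

\begin{proof}
Since $\Ha$ is central in ${\cal K}$, the map $\Delta^\ltimes$ is an algebra
morphism. It preserves the degree and restricts to $\Delta^\alpha$ on $\Ha$ and
to $\kappa$ on $\H^\bullet$. It therefore suffices to check the axioms on $P$.
From (\ref{kP}) and $(\Id\otimes\Delta^\alpha)\bar\rho=\bar\rho\bar\rho$ we get
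\[
(\kappa\otimes\Id)\,\kappa P=\bar\rho(\bar\rho P\otimes P)\otimes P
=(\bar\rho\bar\rho P)_{124}\,(\bar\rho P)_{34}\,P_5
=(\Id\otimes\Delta^\ltimes)\,\kappa P .
\]
Applying the counit to the factor ${\cal K}$ of (\ref{kP}) gives $P$, and
applying it to the first factor gives $1\otimes P$. Finally, $\H^\bullet$ is not
commutative, and $\Ha$ is not cocommutative by the example in the proof of
(\ref{main}).
\end{proof}

\begin{ale}{\bf The photon coaction.}
Let $\sigma:\H^\gamma\to\Ha$ be the algebra morphism equal to $\pi$ on single
trees, and let $m$ be the product of $\Ha$. The photon renormalization coaction
of \cite{BF} is the algebra morphism
\[
\Delta^\gamma=(\Id\otimes m)(\delta^\gamma\otimes\sigma)\Delta^p_\gamma:
\H^\gamma\longrightarrow\H^\gamma\otimes\Ha .
\]
Since $\sigma P^\gamma=\bar G$, we have
\begin{equation}\label{gP}
\Delta^\gamma P^\gamma=\bar\rho P^\gamma\cdot(1\otimes\bar G),
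\qquad\mbox{that is,}\qquad
\Delta^\gamma(P^\gamma x)=\bar\rho(P^\gamma x).
\end{equation}
\end{ale}

\begin{ela}{\bf Corollary.}
The map $\Delta^\gamma$ is a right coaction of $\Ha$. On a single tree,
$\Delta^\gamma t=(\Id\otimes\pi)\Delta t$. In particular
$(\sigma\otimes\Id)\Delta^\gamma=\Delta^\alpha\sigma$.
\end{ela}

\begin{proof}
Apply (\ref{transpose}) to (\ref{gP}), and compare (\ref{gP}) with (\ref{key}).
\end{proof}

\section{Renormalization of word-expanded propagators}

The substitution $\rho$ is Ward's formula $\alpha_0=Z_3^{-1}\alpha$, with a
second letter $y$ added to remember the shape of the trees. To see this, let
$U^\gamma,R^\gamma$ and $U^e,R^e$ be the bare and renormalized amplitudes, which
are algebra morphisms from $\H^\gamma$ and $\H^e$ to an algebra $\A$. Let the
counterterms be characters $C^\gamma$ of $\Ha$ and $C^e$ of $\H^e$, and let
$S^p_e$ be the antipode of $\H^e$. Put
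\begin{align*}
D&=U^\gamma P^\gamma, & \bar D&=R^\gamma P^\gamma, & Z_3&=1-C^\gamma\pi W,\\
S&=U^eP^e, & \bar S&=R^eP^e, & Z_2&=C^eS^p_eP^e .
\end{align*}
For $x=\alpha$ and $y=1$ these are the tree expansions of \cite[Section 6]{BF}.

\begin{ela}{\bf Proposition.}
The relations
\[
R^\gamma(t)=(U^\gamma\otimes C^\gamma)\Delta^\gamma t,\qquad
R^e(t)=(U^e\otimes C^\gamma\otimes C^e)\Delta^e t\qquad(t\in Y)
\]
are equivalent, respectively, to the Dyson formulas
\[
\bar D\,Z_3=D(Z_3^{-1}x,y),\qquad \bar S\,Z_2=S(Z_3^{-1}x,y).
\]
\end{ela}

\begin{proof}
By (\ref{G}) and (\ref{grouplike}), $Z_3^{-1}=C^\gamma\bar G$ and
$Z_2^{-1}=C^eP^e$. So $U^\gamma\otimes C^\gamma$ sends (\ref{gP}) to
$D(Z_3^{-1}x,y)\,Z_3^{-1}$, and $U^e\otimes C^\gamma\otimes C^e$ sends
(\ref{kP}) to $S(Z_3^{-1}x,y)\,Z_2^{-1}$. Now compare coefficients with $\bar D$
and $\bar S$.
\end{proof}

With the normalization $Z_2=C^eP^e$, the factor $C^e$ in the second relation
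becomes $C^eS^p_e$, a form which also appears in \cite{BF}. That the
renormalized Feynman amplitudes of QED do obey these relations is a result of
\cite{BF1}. It is quoted without proof in \cite{BF}, and we do not reprove it.

\section{Conclusions}

Lemma (\ref{key}) also explains other known properties of the charge algebra.
Extracting a coefficient gives the non-recursive formula
\[
\Delta t=\sum s\otimes(t_0/t_1/\cdots/t_n),\qquad n=|s|,
\]
where the sum runs over all the ways of obtaining $[t]x$ from a word $[s]x$ by
inserting $[t_0],\dots,[t_n]$ in front of its $n+1$ successive letters $x$.
Setting $y=1$ and $g_n=\sum_{|t|=n}t$, the series $g=\sum_n g_nx^{n+1}$
satisfies $\Delta g=\sum_n g_n\otimes g^{n+1}$. This recovers the embedding in
$\Ht$ of the non-commutative Hopf algebra of formal diffeomorphisms \cite{BFK}.

Finally, Brouder and Frabetti end \cite{BF} by asking whether renormalization
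groups can be realized as groups of automorphisms. For the charge algebra, the
identity $(\Id\otimes\Delta^\alpha)\bar\rho=\bar\rho\bar\rho$ gives such a
realization, which is a form on words of the group found in \cite{Frabetti}: the
group of characters of $\Ha$ acts faithfully on the algebra $\C\ser$, on the
right, by the automorphisms $x\mapsto Z_3^{-1}x$, $y\mapsto y$.

\end{document}
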